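\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\tD}{\widetilde{\Delta}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{A short proof of the tropical Poincar\'e-Hopf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Rau proved that the diagonal of a matroid fan has self-intersection number
equal to the signed beta invariant of the matroid. We give a short proof for
all loopless matroids. The functions that define the tropical intersection
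product split into two summands on the lift of the diagonal to the affine fan.
Multiplying out yields the M\"obius sum that defines the beta invariant.
\end{abstract}

\section{Introduction}

On a compact manifold, a vector field displaces the diagonal, and the
Poincar\'e-Hopf theorem identifies the resulting self-intersection number with
the Euler characteristic. Rau found the following counterpart for matroids
\cite[Theorem 1.1]{Rau20a}.

\begin{theorem}[Local tropical Poincar\'e-Hopf] \label{main}
Let $\Sigma_M$ be the projective fan of a loopless matroid $M$ of rank $n+1$.
The diagonal $\Delta \subset \Sigma_M \times \Sigma_M$ satisfies
\[
  \deg \Delta^2 = (-1)^n \beta(M).
\]
\end{theorem}

In this formula $\beta(M)$ is the beta invariant, and the square is taken in
$\Sigma_M \times \Sigma_M$ for the intersection product of \cite{Sha13,FR13}.

Our proof takes place on the affine fan $\Sigma'_M$. The intersection product
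is defined by functions $\varphi_1, \dots, \varphi_{n+1}$ on
$\Sigma'_M \times \Sigma'_M$, and the preimage $\tD$ of $\Delta$ consists of
the points $(x, x+s\one)$ with $x \in \Sigma'_M$ and $s \in \R$. The main
observation is that the variables $x$ and $s$ separate:
\[
  \varphi_i(x, x+s\one) = t_i(x) + \max\{0,s\}
\]
for certain functions $t_i$. In Section~\ref{sec:lift} we deduce that
$\Delta^2$ is computed by $\sum_k \prod_{i \neq k} t_i$. In
Section~\ref{sec:local} we show that the $k$-th summand contributes
$\sum_{\rk F < k} \mu(\emptyset,F)$. These numbers add up to $(-1)^n\beta(M)$.
The only tropical results we quote are the construction and the formal rules of
the intersection product, recalled in Section~\ref{sec:product}.

\begin{remark}
The lift $\tD$ is considered in \cite[Section 2.3]{Rau20a}, but set aside for
lack of a way to compute its square. The proof there describes
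$\Sigma_M \times \Sigma_M$ by a parallel connection and cuts out $\Delta$ by
functions adapted to a chosen element. It then determines the intermediate
products, whose weights involve beta invariants of contractions, by an
induction with four types of faces. The same method is developed further in
\cite{Rau20b} to treat matroid automorphisms. We need none of these steps,
because a single slice turns $\tD$ into the affine diagonal, whose equations
are part of the definition of the product. For realizable matroids there is
also an algebro-geometric proof, due to Berget, Eur, Spink and Tseng
\cite[Appendix II]{BEST23}.
\end{remark}

\begin{remark}
Our contribution is the reduction in Section~\ref{sec:slice}. The objects it
leads to are known. The $t_i$ represent the divisors in the staircase formula
for Chern-Schwartz-MacPherson cycles of Caraballo Alba and Liu \cite{CL24},
which settles a conjecture of Fife and Rinc\'on; compare also the Chern roots
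in \cite[Appendix III]{BEST23}. Section~\ref{sec:local} is a variant of the
computation of the reduced characteristic polynomial by Huh and Katz
\cite[Lemmas 5.1 and 6.1]{HK12}. For fans weighted by the M\"obius function and
the use of Weisner's identity in this context, see also \cite{Huh14,Kat16}.
We assume none of these results.
\end{remark}

\section{The diagonal and its lift} \label{sec:lift}

In this section we express $\deg \Delta^2$ in terms of divisors on a single
copy of the affine matroid fan.

\subsection{Preliminaries}

Let $M$ be a loopless matroid of rank $r = n+1$ on $E = \{0,\dots,N\}$, with
rank function $\rk$ and closure operator $\cl$. The letters $F,G,H$ always
denote flats. We write $\mu(F) = \mu(\emptyset,F)$ for the M\"obius function of
the lattice of flats. Thus $\mu(\emptyset) = 1$, and
$\sum_{F \subset G} \mu(F) = 0$ for $G \neq \emptyset$. The beta invariant is
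defined by
\begin{equation} \label{eq:beta}
  (-1)^n \beta(M) = - \sum_F \mu(F) \rk F.
\end{equation}
The bracket $[P]$ equals $1$ if the statement $P$ is true and $0$ otherwise.

Let $\one \in \R^E$ be the all-one vector. For $A \subset E$, let
$v_A \in \R^E$ be the vector with coordinates $-[e \in A]$. A chain $\GG$ of
subsets of $E$, always assumed to include $\emptyset$ and $E$, determines the
cone
\[
  \sigma_\GG = \R\one + \sum_{A \in \GG} \R_{\geq 0}\, v_A.
\]
These cones form the \emph{braid fan}. It is unimodular, and its maximal cones
are given by the orderings of the coordinates. The chains of flats form the
\emph{affine matroid fan} $\Sigma'_M$, a tropical cycle of dimension $r$ with
all weights equal to $1$. The \emph{projective matroid fan} is
$\Sigma_M = \Sigma'_M / \R\one$. We have
$\Sigma'_M \times \Sigma'_M = \Sigma'_{M \oplus M}$ \cite[Lemma 2.1]{FR13}, and
we write subsets of the ground set of $M \oplus M$ as pairs $(A,B)$.

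\subsection{The intersection product} \label{sec:product}

A piecewise integer affine function $g$ on a tropical cycle $Y$ has a divisor
$g \cdot Y$ \cite[Section 3]{AR10}. The divisor is additive in $g$ and $Y$, it
vanishes if $g$ is affine on $Y$, and successive intersections with functions
commute. Suppose that $Y$ is a weighted fan and $g$ is linear on its cones. If
$g$ vanishes on a codimension one cone $\tau$, the definition of the weight of
$\tau$ reads
\begin{equation} \label{eq:divisor}
  \omega_{g \cdot Y}(\tau)
  = \sum_{\sigma \supsetneq \tau} \omega_Y(\sigma)\, g(v_{\sigma/\tau}),
\end{equation}
where $v_{\sigma/\tau} \in \sigma$ is a primitive generator of $\sigma$ modulo
$\tau$.

Put $\rho(A,B) = \rk A + \rk B - \rk(A \cup B)$. For $1 \leq i \leq r$, let
$\varphi_i$ be the function on $\R^E \times \R^E$ which is linear on the cones
of the braid fan and satisfies
\[
  \varphi_i(v_{(A,B)}) = -[\rho(A,B) \geq i].
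\]
Fran\c{c}ois and Rau define the product of two subcycles $C,D$ of $\Sigma'_M$
as the projection of $\varphi_r \cdots \varphi_1 \cdot (C \times D)$ to the
first factor. We use the following parts of their construction, which hold for
every loopless matroid.

\begin{itemize}
\item[(I1)] The diagonal of $\Sigma'_M$ is
  $\Delta' = \varphi_r \cdots \varphi_1 \cdot (\Sigma'_M \times \Sigma'_M)$
  \cite[Corollary 4.2]{FR13}.
\item[(I2)] We have $(g \cdot C) \cdot D = g \cdot (C \cdot D)$. If
  $C = g_l \cdots g_1 \cdot \Sigma'_M$, then
  $C \cdot D = g_l \cdots g_1 \cdot D$ \cite[Theorem 4.5 (3), (6)]{FR13}.
\item[(I3)] Let $q \colon \Sigma'_M \to \Sigma'_M/L$ be the quotient by a
  lineality space. The product on $\Sigma'_M/L$ is defined by
  $q^{-1}(C \cdot D) = q^{-1}(C) \cdot q^{-1}(D)$, and products of fans are
  fans \cite[Definition 5.2, Theorem 4.5 (2)]{FR13}.
\end{itemize}

The product on a space does not depend on how that space is presented as a
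quotient of a matroid fan. This is what allows it to be defined on smooth
tropical varieties \cite[Section 6]{FR13}. We apply (I2) and (I3) to
$M \oplus M$ and the presentation
\[
  \Sigma_M \times \Sigma_M = \Sigma'_{M \oplus M}/L,
  \qquad L = \R\one \times \R\one.
\]

\subsection{Slicing the lifted diagonal} \label{sec:slice}

Set $\tD = q^{-1}(\Delta)$. The map $(x,s) \mapsto (x, x+s\one)$ is an
isomorphism of cycles $\Sigma'_M \times \R \to \tD$, with inverse
$(x,y) \mapsto (x, y_0 - x_0)$. We use $(x,s)$ as coordinates on $\tD$, so that
\[
  \tD = \Sigma'_M \times \R, \qquad
  \Delta' = \Sigma'_M \times \{0\}, \qquad
  L = \R\one \times \R.
\]
For $1 \leq i \leq r$, let $t_i$ be the function on $\R^E$ which is linear on
the cones of the braid fan and satisfies
\[
  t_i(v_A) = -[\rk A \geq i].
\]

\begin{lemma} \label{lem:split}
We have $\varphi_i(x, x+s\one) = t_i(x) + \max\{0,s\}$.
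\end{lemma}

\begin{proof}
For $c \in \R$ write $x_{\leq c} = \{e \in E : x_e \leq c\}$. Then
\begin{equation} \label{eq:threshold}
  t_i(x) = \min\{c : \rk(x_{\leq c}) \geq i\}, \qquad
  \varphi_i(x,y) = \min\{c : \rho(x_{\leq c}, y_{\leq c}) \geq i\}.
\end{equation}
Indeed, the first minimum takes the prescribed value at each $v_A$. On the cone
$x_{e_0} \leq \dots \leq x_{e_N}$ it is the linear function $x_{e_j}$, where
$j$ is the first index with $\rk\{e_0,\dots,e_j\} \geq i$. This uses only that
$\rk$ increases weakly from $0$ to $r$ under inclusion. By submodularity the
same is true of $\rho$, which gives the second formula.

Now let $y = x + s\one$. The sets $x_{\leq c}$ and
$y_{\leq c} = x_{\leq c-s}$ are nested, and for nested sets $\rho$ is the rank
of the smaller one. Hence
\[
  \rho(x_{\leq c}, y_{\leq c}) = \rk(x_{\leq c - \max\{0,s\}}),
\]
and the lemma follows from \eqref{eq:threshold}.
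\end{proof}

\begin{proposition} \label{prop:reduction}
As cycles in $\Sigma'_M$, we have
\[
  (\deg \Delta^2) \cdot \R\one
  = \sum_{k=1}^{r} \Big( \prod_{i \neq k} t_i \Big) \cdot \Sigma'_M.
\]
\end{proposition}

\begin{proof}
The function $h = \max\{0,s\}$ on $\tD$ satisfies
$h \cdot (Y \times \R) = Y \times \{0\}$ for every subcycle $Y$ of $\Sigma'_M$.
In particular, $h \cdot \tD = \Delta'$ and $h \cdot L = \R\one \times \{0\}$.
By (I3), the zero-dimensional cycle $\Delta^2$ is a multiple of the origin and
$\tD \cdot \tD = (\deg \Delta^2) \cdot L$. We intersect this equation with $h$.
Using (I1), (I2) and Lemma~\ref{lem:split}, we obtain
\begin{align*}
  (\deg \Delta^2) \cdot (\R\one \times \{0\})
  &= h \cdot (\tD \cdot \tD) = \Delta' \cdot \tD \\
  &= \varphi_r \cdots \varphi_1 \cdot \tD
   = (t_r + h) \cdots (t_1 + h) \cdot \tD.
\end{align*}
Expand the last product. The terms containing $h$ at least twice vanish, since
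$h$ is zero on $h \cdot \tD = \Delta'$. The term $t_r \cdots t_1 \cdot \tD$
vanishes too. Indeed, translation by a vector in $L$ preserves $\tD$ and
changes each $t_i$ by a constant, so this term is a one-dimensional cycle
invariant under the two-dimensional space $L$. The remaining terms are
$(\prod_{i \neq k} t_i) \cdot \Delta'$ for $k = 1, \dots, r$.
\end{proof}

\section{The local Poincar\'e-Hopf formula} \label{sec:local}

It remains to evaluate the summands in Proposition~\ref{prop:reduction}.

\begin{proposition} \label{prop:summand}
For $1 \leq k \leq r$, we have
\[
  \Big( \prod_{i \neq k} t_i \Big) \cdot \Sigma'_M
  = \Big( \sum_{\rk F < k} \mu(F) \Big) \cdot \R\one.
\]
\end{proposition}

We first explain how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{prop:reduction} and~\ref{prop:summand} give
\[
  \deg \Delta^2 = \sum_{k=1}^{r} \sum_{\rk F < k} \mu(F)
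  = \sum_F (r - \rk F)\, \mu(F) = - \sum_F \mu(F) \rk F.
\]
By \eqref{eq:beta}, this is $(-1)^n \beta(M)$.
\end{proof}

The proof of Proposition~\ref{prop:summand} rests on one formula for weights.
Let $Y$ be a cycle given by weights $\omega_Y(\GG)$ on the cones $\sigma_\GG$
of $\Sigma'_M$ of some fixed dimension. Zero weights are allowed.

\begin{lemma} \label{lem:weight}
Let $\GG$ be a chain of flats with $\dim \sigma_\GG = \dim Y - 1$. Let
$H \subsetneq G$ be the consecutive members of $\GG$ with
$\rk H < i \leq \rk G$, and choose $e \in G \setminus H$. Then
\begin{equation} \label{eq:weight}
  \omega_{t_i \cdot Y}(\GG) = \sum_{H \subsetneq F \subsetneq G}
  \omega_Y(\GG \cup \{F\}) \, \big( [e \in F] - [\rk F \geq i] \big).
\end{equation}
\end{lemma}

\begin{proof}
The function $g = t_i - x_e$ has the same divisor as $t_i$, and
$g(v_F) = [e \in F] - [\rk F \geq i]$. This value is zero whenever
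$F \subset H$ or $F \supset G$. So $g$ vanishes on $\sigma_\GG$, and only flats
strictly between $H$ and $G$ contribute to \eqref{eq:divisor}.
\end{proof}

We also recall Weisner's identity. For a flat $G$ and $e \in G$, it states that
\begin{equation} \label{eq:weisner}
  \mu(G) + \sum_{\substack{F \subset G,\ e \notin F \\ \rk F = \rk G - 1}}
  \mu(F) = 0.
\end{equation}
To see this, note that the left hand side $\nu(G)$ is the sum of $\mu(F)$ over
all $F$ with $\cl(F \cup \{e\}) = G$. Therefore
$\sum_{e \in H \subset G} \nu(H) = \sum_{F \subset G} \mu(F) = 0$, and
$\nu(G) = 0$ follows by induction on $\rk G$.

\begin{proof}[Proof of Proposition~\ref{prop:summand}]
\emph{The case $k = r$.} For $1 \leq i \leq r$, set
$Y_i = t_{i-1} \cdots t_1 \cdot \Sigma'_M$. We claim that $Y_i$ consists of the
cones of the chains
\[
  \emptyset \subsetneq F_i \subsetneq F_{i+1} \subsetneq \dots
  \subsetneq F_r = E, \qquad \rk F_j = j,
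\]
with weights $-\mu(F_i)$. This holds for $i = 1$, since $\mu(F_1) = -1$. Assume
it for some $i < r$, and apply Lemma~\ref{lem:weight} to a chain $\GG$ obtained
by omitting one flat $F_j$ with $i \leq j < r$. We have $H = \emptyset$. If
$j > i$, then $G = F_i$ and the sum \eqref{eq:weight} is zero, as no non-empty
flat of rank less than $i$ occurs in $Y_i$. If $j = i$, then $G = F_{i+1}$ and
the sum is
\[
  \sum_{\substack{F \subset G \\ \rk F = i}} -\mu(F) \big( [e \in F] - 1 \big)
  = \sum_{\substack{F \subset G,\ e \notin F \\ \rk F = i}} \mu(F)
  = -\mu(F_{i+1})
\]
by \eqref{eq:weisner}. This proves the claim. In particular, $Y_r$ is the line
$\R\one$ with weight $-\mu(E) = \sum_{\rk F < r} \mu(F)$.

\emph{The case $k < r$.} We use induction on $r - k$. Let $T$ be the truncation
of $M$, the loopless matroid with rank function $\min\{\rk, r-1\}$. Its flats
are $E$ and the flats of $M$ of rank at most $r-2$. Apply
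Lemma~\ref{lem:weight} with $Y = \Sigma'_M$ and $i = r$, so that $G = E$. The
sum \eqref{eq:weight} counts the flats $F \neq E$ that contain
$H \cup \{e\}$. There is none if $\rk H = r-1$. Otherwise $\rk H = r-2$, which
means that $\GG$ is a maximal chain of flats of $T$, and then
$\cl(H \cup \{e\})$ is the only one. Hence
\[
  t_r \cdot \Sigma'_M = \Sigma'_T.
\]
Passing from $M$ to $T$ leaves the functions $t_1, \dots, t_{r-1}$ unchanged.
It also preserves the flats of rank less than $k$ and their M\"obius values. So
the statement for $M$ follows from the statement for $T$.
\end{proof}

\begin{thebibliography}{BEST23}

\bibitem[AR10]{AR10}
L.~Allermann and J.~Rau.
\emph{First steps in tropical intersection theory}.
Math. Z. 264 (2010), 633--670.

\bibitem[BEST23]{BEST23}
A.~Berget, C.~Eur, H.~Spink and D.~Tseng.
\emph{Tautological classes of matroids}.
Invent. Math. 233 (2023), 951--1039. arXiv:2103.08021.

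\bibitem[CL24]{CL24}
F.~Caraballo Alba and J.~Liu.
\emph{A ``Staircase'' formula for the Chern-Schwartz-MacPherson cycle of a
matroid}. arXiv:2409.03641.

\bibitem[FR13]{FR13}
G.~Fran\c{c}ois and J.~Rau.
\emph{The diagonal of tropical matroid varieties and cycle intersections}.
Collect. Math. 64 (2013), 185--210. arXiv:1012.3260.

\bibitem[Huh14]{Huh14}
J.~Huh.
\emph{Rota's conjecture and positivity of algebraic cycles in permutohedral
varieties}. PhD thesis, University of Michigan, 2014.

\bibitem[HK12]{HK12}
J.~Huh and E.~Katz.
\emph{Log-concavity of characteristic polynomials and the Bergman fan of
matroids}. Math. Ann. 354 (2012), 1103--1116. arXiv:1104.2519.

\bibitem[Kat16]{Kat16}
E.~Katz.
\emph{Matroid theory for algebraic geometers}.
In: Nonarchimedean and Tropical Geometry, Springer, 2016. arXiv:1409.3503.

\bibitem[Rau20a]{Rau20a}
J.~Rau.
\emph{The tropical Poincar\'e-Hopf theorem}. arXiv:2007.11642.

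\bibitem[Rau20b]{Rau20b}
J.~Rau.
\emph{On the tropical Lefschetz-Hopf trace formula}. arXiv:2010.07901.

\bibitem[Sha13]{Sha13}
K.~Shaw.
\emph{A tropical intersection product in matroidal fans}.
SIAM J. Discrete Math. 27 (2013), 459--491. arXiv:1010.3967.

\end{thebibliography}

\end{document}
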